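\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\Gm{{\mathbb G}_m}
\def\Qb{\overline{\mathbb Q}}
\def\p{{\mathfrak p}}
\def\PP{{\mathrm P}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Genuine cusp forms of weight three]
{Infinitely many genuine cusp forms of weight three on $\GL(2)$ over CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
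\subjclass[2020]{Primary 11F80; Secondary 11F70, 11R39, 14J27}
\keywords{Galois representations, CM fields, base change, elliptic surfaces}

\begin{abstract}
A cohomological cusp form on $\GL(2)$ over a CM field is genuine if it is explained neither by a Hecke character nor by a Hilbert modular form. Outside parallel weight two, the known genuine forms are isolated examples found by computer. We construct infinitely many genuine forms of parallel weight three, over varying CM fields, which remain distinct after twisting and base change. They are unramified outside $2$, $3$, $5$, their Hecke fields have unbounded degree, and their Galois representations occur in the cohomology of explicit elliptic surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that there are infinitely many essentially different cuspidal automorphic representations of $\GL_2$ of parallel weight three over CM fields which are not of CM type and do not come from totally real fields. We obtain them from a sequence of motives of rank two over cyclotomic fields. As far as we know, this is the first infinite supply of such representations in any regular weight other than parallel weight two.

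\subsection{Previous results on genuine forms}

We regard $\Qb$ as a subfield of $\C$, write $c$ for complex conjugation, and identify $\Qb_5$ with $\C$ by a fixed isomorphism. Put $G_F=\Gal(\Qb/F)$. CM fields are assumed to be imaginary.

Let $F$ be a CM field, and $\pi$ a regular algebraic cuspidal automorphic representation of $\GL_2(\A_F)$. It has an associated representation $r_\pi\colon G_F\to\GL_2(\Qb_5)$ by \cite{HLTT}, \cite{Scholze}. There are two standard sources of such $\pi$: automorphic induction of Hecke characters, and twists of base changes of Hilbert modular forms. The remaining $\pi$ are usually called genuine.

In parallel weight two, elliptic curves provide genuine forms in abundance \cite{ACC}. In parallel weight $k\geq3$, the expected motive has Hodge type $(k-1,0),(0,k-1)$, so Griffiths transversality prevents it from varying in an algebraic family. Boxer--Calegari--Gee--Newton--Thorne point out in \cite[Section 1.1]{BCGNT} that it took a machine computation to find one genuine form not of parallel weight two over any CM field. That example is due to Calegari--Mazur \cite[Lemma 8.11]{CM}. Extensive searches over imaginary quadratic fields \cite{FGT}, \cite{RS}, \cite{RT} have shown that such forms are very rare. They leave open whether there are infinitely many, even when the CM field is allowed to vary.

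A single example yields infinitely many by twisting and base change, so the question has to be posed modulo these operations. For $\rho\colon G_F\to\GL_2(\Qb_5)$, let $\PP\rho$ be the associated projective representation, and put $\rho^c(\sigma)=\rho(c\sigma c^{-1})$. We use the following terminology.
\begin{itemize}
\item Two representations $\rho,\rho'$, possibly over different number fields, are \emph{commensurable} if $\PP\rho$ and $\PP\rho'$ are conjugate on some open subgroup of $G_\Q$.
\item The representation $\rho$ is \emph{genuine} if $\PP\rho$ has Zariski dense image in $\PGL_2$ and $\rho$ is not commensurable with $\rho^c$.
\end{itemize}
We apply the same words to $\pi$ through $r_\pi$. A genuine $\pi$ is not automorphically induced. No twist of it is a base change from a totally real field, and this remains true after enlarging $F$.

For $g\in\GL_2$, put
\[ J(g)=(\Tr g)^2/\det g. \]
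For a finite extension $L/F$ and a finite set $S$ of places of $L$ containing those where $\rho$ ramifies, consider the field generated by the numbers $J(\rho(\Frob_w))$ with $w\notin S$. Since $J(g^n)$ is a polynomial in $J(g)$ over $\Z$, these fields decrease as $L$ and $S$ grow. We call their intersection the \emph{projective trace field} $\Q(\PP\rho)$. It depends only on the commensurability class of $\rho$. The field $\Q(\PP r_\pi)$ is contained in the Hecke field of every twist of $\pi$.

\subsection{The main results}

\begin{thm}\label{Main}
There are CM fields $F_j$ and regular algebraic cuspidal automorphic representations $\pi_j$ of $\GL_2(\A_{F_j})$ of parallel weight three, for $j=1,2,\ldots$, with the following properties.
\begin{enumerate}
\item Each $\pi_j$ is genuine, and is unramified at all finite places not dividing $30$.
\item The degree of $\Q(\PP r_{\pi_j})$ tends to infinity with $j$. In particular, the $\pi_j$ lie in infinitely many commensurability classes.
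\item For every prime $\ell$, the $\ell$-adic representations of $\pi_j$ are direct summands of the second cohomology of a smooth projective surface over $F_j$. They satisfy local-global compatibility, including monodromy, at all finite places not dividing $\ell$.
\end{enumerate}
\end{thm}

The surfaces are explicit. Put $i=\sqrt{-1}$, $e=-11+2i$, and
\[ A=t^2+10t+5,\quad B=t^2+4t-1,\quad C=t^2+22t+125=(t-e)(t-\bar e). \]
For a positive multiple $N$ of $4$, let $X_N$ be the elliptic surface over $\Q(\mu_N)$ with affine equations
\begin{equation}\label{Surface}
y^2=x^3-3ACx+2BC^2,\qquad u^N=t,\quad r^4=t-e,\quad s^4=t-\bar e.
\end{equation}
An element $(\gamma,\alpha,\beta)$ of $\mu_N\times\mu_4\times\mu_4$ acts by $(u,r,s)\mapsto(\gamma u,\alpha r,\beta s)$. Let $\rho_N$ be the representation of $G_{\Q(\mu_N)}$ on the subspace of $H^2((X_N)_{\Qb},\Qb_5)$ where pullback by $(\gamma,\alpha,\beta)$ is multiplication by $\gamma\alpha\beta^{-1}$. We shall see that it has dimension two and Hodge--Tate weights $0,2$.

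\begin{thm}\label{Motives}
\begin{enumerate}
\item Let $N=13^f-1$ with $f\geq1$. Then $\rho_N$ is genuine, and
\[ [\Q(\PP\rho_N):\Q]\geq\frac{\varphi(N)}{2\cdot12^f}, \]
where $\varphi$ is Euler's function.
\item Let $N=12\cdot25^k$. Then $\rho_N$ is genuine for all sufficiently large $k$, and $[\Q(\PP\rho_N):\Q]$ tends to infinity with $k$.
\end{enumerate}
\end{thm}

The bound in (1) tends to infinity because $\varphi(N)\gg N/\log\log N$. Thus the first sequence already gives infinitely many classes. The second one also keeps the set of bad primes fixed.

\begin{rem}
The fields $F_j$ vary with $j$, and they come from a potential automorphy theorem. We do not settle the question for a fixed field, such as an imaginary quadratic field, or for parallel weight $k\geq4$.
\end{rem}

\subsection{Outline of the proof of Theorem \ref{Main}}

Griffiths transversality does not restrict a family whose parameter is discrete. Our parameter is a Kummer character of order $N$ on the modular curve $X_0(5)$, ramified at the two cusps.

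Eigenspaces in cyclic base changes of elliptic surfaces were used by van Geemen--Top \cite{vGT}. The construction closest to ours is that of Li--Liu--Long \cite{LLL}, who studied weight three forms on cyclic covers of a modular curve of level $5$ branched at two cusps. Their two-dimensional representations descend to totally real fields up to twist. We prevent such a descent by twisting with opposite quartic characters at the two elliptic points $e,\bar e$.

To prove that there is no descent, we calculate the traces of Frobenius above $13$ modulo $13$. Congruences of this kind, which come from the Hasse invariant, are classical; see \cite{SB} for elliptic surfaces. Here the trace is a product over the base $13$ digits of the exponent of the character, and it vanishes exactly when some digit is $11$. This exhibits a place at which $\rho_N$ is ordinary while $\rho_N^c$ is not. It also shows that very few coefficient conjugates of $\rho_N$ are ordinary there, which forces the projective trace field to be large. Theorem \ref{Motives} (1) follows.

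For Theorem \ref{Motives} (2), we deform $\rho_{12}$ over an Iwasawa algebra, in the way Ihara interpolated Jacobi sums \cite{Ihara}. Finally, we pass to automorphic representations using \cite{BCGNT}.

\subsection{Organization of this paper}

Section \ref{Galois} collects some facts on two-dimensional Galois representations. Section \ref{Construction} treats the cohomology of $X_N$, and Section \ref{Thirteen} contains the congruence modulo $13$. The two theorems are proved in Section \ref{Proofs}.

\section{Two-dimensional Galois representations over CM fields}\label{Galois}

Throughout, $\Frob_v$ is a geometric Frobenius element in a decomposition group at $v$. The cyclotomic character has Hodge--Tate weight $-1$.

\subsection{Projective representations}

\begin{lem}\label{Rigid}
Let $H$ be a normal subgroup of a group $H'$, and let $\rho,\rho'\colon H'\to\GL_2(\Qb_5)$ be homomorphisms. Assume that $\PP\rho(H)$ is Zariski dense and that $J\circ\rho=J\circ\rho'$ on $H$. Then $\PP\rho$ and $\PP\rho'$ are conjugate on $H'$.
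\end{lem}

\begin{proof}
The character of the three-dimensional adjoint representation is $J-1$. The adjoint representation of $\rho|_H$ is irreducible, so it is isomorphic to that of $\rho'|_H$. By Schur's lemma, an isomorphism preserves the Killing form up to a scalar. After rescaling, it lies in $\mathrm{SO}_3=\PGL_2$. We may therefore assume that $\PP\rho=\PP\rho'$ on $H$. For $\sigma\in H'$, the element $\PP\rho'(\sigma)^{-1}\PP\rho(\sigma)$ centralizes $\PP\rho(H)$, and hence is trivial.
\end{proof}

\begin{lem}\label{Goursat}
Let $F$ be a CM field and $\rho\colon G_F\to\GL_2(\Qb_5)$ a continuous representation. The following are equivalent.
\begin{enumerate}
\item $\rho$ is genuine.
\item $(\PP\rho,\PP\rho^c)$ has Zariski dense image in $\PGL_2\times\PGL_2$.
\item $\Sym^6\rho\otimes\Sym^6\rho^c$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
By Goursat's lemma, a proper closed subgroup of $\PGL_2\times\PGL_2$ either has a projection which is not surjective, or is the graph of an inner automorphism. Density in a connected group passes to subgroups of finite index. Hence (1) and (2) are equivalent. Clearly (2) implies (3).

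A proper closed subgroup of $\PGL_2$ lies in a Borel subgroup or in the normalizer of a torus, or is one of $A_4,S_4,A_5$. It has no irreducible representation of dimension $7$. Moreover, $\Sym^6\otimes\Sym^6$ is reducible under the diagonal. Hence (3) implies (2).
\end{proof}

We recall the standard facts on a continuous $\ell$-adic character $\chi$ of $G_L$, for a number field $L$, which is Hodge--Tate at the places above $\ell$ (see \cite[Chapters II and III]{Serre}). It comes from an algebraic Hecke character. It has finite order if all its Hodge--Tate weights $n_\tau$ are zero. If $L/\Q$ is Galois and $\chi$ is pure of weight $w$, then $n_\tau+n_{\tau c}=w$ for every embedding $\tau$ of $L$.

\begin{lem}\label{Criterion}
Let $F$ be a CM field. Let $\rho\colon G_F\to\GL_2(\Qb_5)$ be pure of weight $2$, with Hodge--Tate weights $\{0,2\}$ at every embedding. If there is no open subgroup on which $J\circ\rho=J\circ\rho^c$, then $\rho$ is genuine.
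\end{lem}

\begin{proof}
Only the density of the image of $\PP\rho$ needs proof. If it fails, the identity component of the Zariski closure is solvable. Then the semisimplification of $\rho|_{G_L}$ is a sum of characters $\chi_1\oplus\chi_2$, for some finite Galois extension $L/\Q$ containing $F$. Both characters are pure of weight $2$. If $\chi_1$ has weights $n_\tau$, then both $\chi_1^c$ and $\chi_2$ have weights $2-n_\tau$. Thus $\chi_1^c/\chi_2$ has finite order, and so does $\chi_2^c/\chi_1$. It follows that $J\circ\rho=J\circ\rho^c$ on an open subgroup, a contradiction.
\end{proof}

\subsection{The potential automorphy theorem}

We need the following case of \cite[Theorem C and Theorem 7.2.1]{BCGNT}.

\begin{thm}[Boxer--Calegari--Gee--Newton--Thorne]\label{PA}
Let $K$ be a CM field, $M\subset\C$ a number field, and $S$ a finite set of places of $K$. For each prime $\lambda$ of $M$, of residue characteristic $\ell$, let $\rho_\lambda\colon G_K\to\GL_2(\overline M_\lambda)$ be a continuous representation. Assume the following.
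\begin{enumerate}
\item For $v\notin S$ with $v\nmid\ell$, the representation $\rho_\lambda$ is unramified at $v$, and the characteristic polynomial of $\Frob_v$ lies in $M[T]$ and is independent of $\lambda$.
\item For $v\mid\ell$, it is de Rham at $v$, and crystalline if $v\notin S$. Its Hodge--Tate weights at every embedding are $\{0,m\}$, for a fixed $m\geq1$.
\item It is irreducible on every open subgroup.
\end{enumerate}
Then there are a finite CM extension $F/K$ and a regular algebraic cuspidal automorphic representation of $\GL_2(\A_F)$ of parallel weight $m+1$ whose compatible system is $\{\rho_\lambda|_{G_F}\}$.
\end{thm}

\section{The representations attached to the surfaces $X_N$}\label{Construction}

\subsection{The construction}

Fix a positive multiple $N$ of $4$. Put $K=\Q(\mu_N)$ and $G=\mu_N\times\mu_4\times\mu_4$. For $b\in(\Z/N)^\times$, let $\sigma_b\in\Gal(K/\Q)$ be the element acting on $\mu_N$ by the $b$-th power.

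Expanding, we find
\begin{equation}\label{Identity}
\begin{split}
A^3&=t^6+30t^5+315t^4+1300t^3+1575t^2+750t+125\\
&=B^2C+1728t.
\end{split}
\end{equation}
Hence the elliptic curve
\[ E\colon\ y^2=x^3-3ACx+2BC^2 \]
over $\Q(t)$ has discriminant $1728^2\,tC^3$ and $j$-invariant $A^3/t$. It has multiplicative reduction at $t=0$, where this equation is minimal. It also has multiplicative reduction at $t=\infty$, where $x/t^2$ and $y/t^3$ are the coordinates of a minimal equation.

Let $Y^\circ$ be the affine curve over $K$ defined by
\[ u^N=t,\qquad r^4=t-e,\qquad s^4=t-\bar e,\qquad t\neq0. \]
It is smooth, and it is geometrically connected by Kummer theory. The map $\nu\colon Y^\circ\to\Gm$ given by $t$ is the quotient by $G$. Let $Y$ be the smooth compactification of $Y^\circ$.

We define $h\colon X=X_N\to Y$ to be the minimal regular model of the pullback of $E$. It is a smooth projective surface, and $G$ acts on it by the uniqueness of the minimal model. Put $x_1=x/(rs)^2$ and $y_1=y/(rs)^3$. Since $C=r^4s^4$, the equation of $E$ becomes
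\begin{equation}\label{Good}
y_1^2=x_1^3-3Ax_1+2Br^2s^2,
\end{equation}
with discriminant $1728^2\,t$. Thus $X^\circ=h^{-1}(Y^\circ)$ is the elliptic scheme over $Y^\circ$ defined by \eqref{Good}.

For a character $\vartheta$ of $G$, a subscript $\vartheta$ denotes the subspace on which $g^*=\vartheta(g)$ for all $g\in G$. Put $\theta(\gamma,\alpha,\beta)=\gamma\alpha\beta^{-1}$. For $b\in(\Z/N)^\times$, let $\rho_N^{(b)}$ be the representation of $G_K$ on $H^2(X_{\Qb},\Qb_5)_{\theta^b}$. In particular, $\rho_N=\rho_N^{(1)}$.

\subsection{Hodge numbers}

\begin{prop}\label{Hodge}
Let $\vartheta(\gamma,\alpha,\beta)=\gamma^b(\alpha/\beta)^{\pm1}$, with $0<b<N$ and either sign. Put $\mathcal V=R^1h_*\C|_{Y^\circ}$. Then $H^n_c(Y^\circ,\mathcal V)_\vartheta=0$ for $n\neq1$, and
\[ H^2(X(\C),\C)_\vartheta\cong H^1_c(Y^\circ,\mathcal V)_\vartheta. \]
This space has dimension two, with $h^{2,0}=h^{0,2}=1$.
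\end{prop}

\begin{proof}
Put $\mathcal F=(\nu_*\mathcal V)_\vartheta$, so that $H^n_c(Y^\circ,\mathcal V)_\vartheta=H^n_c(\Gm,\mathcal F)$. Away from $e$ and $\bar e$, the sheaf $\mathcal F$ is a local system of rank two.

The stabilizer of a point above $e$ is $1\times\mu_4\times1$. It acts on the fiber $y_1^2=x_1^3-3A(e)x_1$ by $(x_1,y_1)\mapsto(\alpha^{-2}x_1,\alpha^{-3}y_1)$. The first cohomology of this fiber is the sum of the two faithful characters of $\mu_4$. Hence the stalk of $\mathcal F$ at $e$ has dimension one, and the same holds at $\bar e$. We obtain
\[ \chi_c(\Gm,\mathcal F)=2\cdot(-2)+1+1=-2. \]

Let $\zeta=\exp(2\pi i/N)$. The stabilizers of the points of $Y$ above $0$ and $\infty$ are generated by $(\zeta,1,1)$ and $(\zeta,i,i)$, respectively. The character $\vartheta$ takes the value $\zeta^b\neq1$ on both. The local monodromy of $E$ at $0$ is unipotent, so that of $\mathcal F$ has no eigenvalue $1$. Therefore $H^2_c(\Gm,\mathcal F)=0$. Also $H^0_c(Y^\circ,\mathcal V)=0$, because $Y^\circ$ is not compact. Hence $H^1_c(\Gm,\mathcal F)$ has dimension two.

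Over the completion of $\C(t)$ at $0$ or $\infty$, the curve $E$ is a Tate curve. After a finite extension, its component group is a quotient of the value group, on which the Galois group acts trivially. So the stabilizer of a point of $Y\setminus Y^\circ$ preserves each component of the fiber. That fiber is a polygon with at least $N\geq4$ sides, and hence the stabilizer acts trivially on its cohomology. It follows that $H^*(X\setminus X^\circ)_\vartheta=0$ and $H^2(X)_\vartheta=H^2_c(X^\circ)_\vartheta$. In the Leray spectral sequence for $X^\circ\to Y^\circ$, we have $H^0_c(Y^\circ,R^2h_*\C)=0$ and $H^2_c(Y^\circ,\C)_\vartheta=0$. This gives the asserted isomorphism.

The canonical bundle of $X$ is $h^*(\Omega^1_Y\otimes\mathcal L)$, where $\mathcal L$ is locally generated by the invariant differential of a minimal Weierstrass equation. A generator is $rs\,dx/y$ on $Y^\circ$, is $dx/y$ above $0$, and is $t\,dx/y$ above $\infty$. Consider the form
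\[ \omega=u^b\Bigl(\frac rs\Bigr)^{\pm1}\frac{dt}{t}\wedge\frac{dx}{y}, \]
on which $G$ acts by $\vartheta$. It is regular over $Y^\circ$, since $dt=4r^3dr=4s^3ds$ shows that $dt/r^2$ and $dt/s^2$ are regular. It is regular above $0$, since $u^b$ vanishes there. It is regular above $\infty$, since $u^b/t$ vanishes there and $r/s$ is a unit. Hence $h^{2,0}\geq1$.

The character $\vartheta^{-1}$ has the same shape as $\vartheta$. Applying the result to it and taking complex conjugates, we get $h^{0,2}\geq1$.
\end{proof}

For any embedding $\tau\colon K\to\C$, the surface $X\otimes_\tau\C$ is isomorphic to $X_\C$; one interchanges $r$ and $s$ if $\tau(i)=-i$. Under this isomorphism, each $\theta^b$ with $b\in(\Z/N)^\times$ becomes a character as in Proposition \ref{Hodge}. The comparison theorems of $p$-adic Hodge theory now show that $H^2(X_{\Qb},\Qb_\ell)_{\theta^b}$ is de Rham with Hodge--Tate weights $\{0,2\}$ at every embedding, for every $\ell$. It is crystalline at the places above $\ell$ where $X$ has good reduction, and it is pure of weight $2$ by Deligne's theorem.

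All the Hodge--Tate weights of $\det\rho_N^{(b)}$ are equal to $2$. At an unramified place $v\nmid5$ with residue field $\F_q$, we therefore have
\begin{equation}\label{Det}
\det\rho_N^{(b)}(\Frob_v)=q^2\cdot(\text{a root of unity}).
\end{equation}

\subsection{Traces of Frobenius}

Let $v\nmid30N$ be a finite place of $K$, with residue field $\F_q$. For $z=(z_0,z_1,z_2)\in(\F_q^\times)^3$, let $g_z\in G$ be the element whose reduction modulo $v$ is
\[ \bigl(z_0^{(q-1)/N},\ z_1^{(q-1)/4},\ z_2^{(q-1)/4}\bigr). \]
Let $Y_z$ be the curve over $\F_q$ defined by
\[ z_0u^N=t,\qquad z_1r^4=t-e,\qquad z_2s^4=t-\bar e,\qquad t\neq0. \]
For $Q=(t,u,r,s)\in Y_z(\F_q)$, let $a(z,Q)\in\Z$ be the trace of Frobenius of the elliptic curve
\begin{equation}\label{Twist}
y^2=x^3-3z_1z_2A(t)\,x+2(z_1z_2)^2B(t)\,r^2s^2.
\end{equation}
Put
\begin{equation}\label{Trace}
a_v=-\frac1{(q-1)^3}\sum_{z\in(\F_q^\times)^3}\theta(g_z)\sum_{Q\in Y_z(\F_q)}a(z,Q)\ \in K.
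\end{equation}

\begin{prop}\label{Compatible}
Let $\ell$ be a prime with $v\nmid\ell$, and fix an embedding $K\to\Qb_\ell$. Then $H^2(X_{\Qb},\Qb_\ell)_{\theta^b}$ is unramified at $v$, and $\Frob_v$ has trace $\sigma_b(a_v)$ on it. The characteristic polynomial of $\Frob_v$ is the image under $\sigma_b$ of a polynomial in $K[T]$ which is independent of $b$, of $\ell$, and of the embedding.
\end{prop}

\begin{proof}
We have $e\bar e=125$ and $e-\bar e=4i$. So $0,\infty,e,\bar e$ are disjoint sections of the projective line over $R=\mathcal O_K[1/30N\ell]$. Hence $Y$ extends to a smooth proper curve over $R$, and $Y\setminus Y^\circ$ extends to a divisor which is \'etale over $R$. Equation \eqref{Good} defines an elliptic scheme on the complement. The sheaf $\mathcal V=R^1h_*\Qb_\ell$ is lisse there, and it is tame along the boundary because $R$ has generic characteristic zero. Its compactly supported direct images are therefore lisse on $\operatorname{Spec}R$ and commute with base change \cite[4.7.1]{Katz}.

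The isomorphism in Proposition \ref{Hodge} comes from excision and the Leray spectral sequence, so its $\ell$-adic version is Galois equivariant. This proves that the representation is unramified at $v$, and allows us to calculate on the fiber at $v$.

Let $\Phi$ be the Frobenius endomorphism of that fiber. The required trace is
\[ -\frac1{|G|}\sum_{g\in G}\theta^b(g)\sum_n(-1)^n\Tr\bigl((g^{-1}\Phi)^*;\,H^n_c(Y^\circ_{\overline\F_q},\mathcal V)\bigr). \]
As in \cite[p.~119]{DL}, the map $g_z^{-1}\Phi$ is the Frobenius endomorphism of a twisted form. Choose roots of the $z_j$, and put $\kappa=z_1^{1/4}z_2^{1/4}$. A point of $X^\circ$ is fixed by $g_z^{-1}\Phi$ exactly when it is $\F_q$-rational in the coordinates
\[ u/z_0^{1/N},\quad r/z_1^{1/4},\quad s/z_2^{1/4},\quad \kappa^2x_1,\quad \kappa^3y_1. \]
In these coordinates, $X^\circ\to Y^\circ$ is the family \eqref{Twist} over $Y_z$. Since $z\mapsto g_z$ is a surjective homomorphism, the Grothendieck trace formula gives the trace $\sigma_b(a_v)$. The same calculation over $\F_{q^2}$ gives the trace of $\Frob_v^2$, and the last assertion follows.
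\end{proof}

In particular, $\Q(\PP\rho_N)$ is a subfield of $K$. Let $\Gamma_N\subset(\Z/N)^\times$ be the subgroup fixing it.

\begin{lem}\label{Gamma}
If $b\in\Gamma_N$, then $J\circ\rho_N^{(b)}=J\circ\rho_N$ on an open subgroup of $G_K$.
\end{lem}

\begin{proof}
The fields in the definition of $\Q(\PP\rho_N)$, for sufficiently large $S$, form a directed family of subfields of $K$. So their intersection is attained for some $L$ and $S$. By Proposition \ref{Compatible}, the two functions agree at almost all Frobenius elements of $G_L$. They agree on $G_L$ by the Chebotarev density theorem.
\end{proof}

\section{Traces of Frobenius at the places above $13$}\label{Thirteen}

In this section, we assume that $13\nmid N$. Let $\F_q$, with $q=13^f$, be the residue field of a place of $K$ above $13$. For such a place $v$, formula \eqref{Trace} shows that $a_v$ is integral at all primes above $13$.

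\subsection{A congruence for the traces}

We define two polynomials over $\F_{13}$:
\begin{align*}
H(t)&=A^3+8t=t^6+4t^5+3t^4+2t^2+4t+8,\\
P(t)&=(t+1)^6H(t)=\sum_{d=0}^{12}w_d\,t^{12-d}.
\end{align*}
The coefficients of $(t+1)^6$ are $1,6,2,7,2,6,1$. Multiplying out, we obtain
\[
\begin{array}{c|ccccccccccccc}
d&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
w_d&1&10&3&7&12&12&2&1&12&11&3&0&8
\end{array}
\]
Thus $w_d=0$ if and only if $d=11$.

\begin{prop}\label{Digits}
Let $v$ be a place of $K$ above $13$. Let $0<b<N$ be prime to $N$, and assume that $\sigma_b(i)\equiv5\pmod v$. Write
\[ n=\frac{b(q-1)}N=\sum_{j=0}^{f-1}n_j13^j\qquad(0\leq n_j\leq12). \]
Then
\[ \sigma_b(a_v)\equiv\prod_{j=0}^{f-1}w_{n_j}\pmod v. \]
In particular, $\sigma_b(a_v)\equiv0\pmod v$ if and only if some $n_j$ is equal to $11$.
\end{prop}

\begin{proof}
Put $m=(q-1)/12=1+13+\cdots+13^{f-1}$. The Hasse invariant of $y^2=x^3+a_4x+a_6$ in characteristic $13$ is the coefficient of $x^{12}$ in $(x^3+a_4x+a_6)^6$, namely $20a_4^3+15a_6^2$. The trace of Frobenius over $\F_q$ is congruent to its $m$-th power \cite[proof of Theorem V.4.1]{Silverman}.

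On $Y_z$, we have $z_1z_2r^4s^4=C$. Moreover, $B^2C=A^3+t$ in characteristic $13$ by \eqref{Identity}. Hence the Hasse invariant of \eqref{Twist} is
\[ (z_1z_2)^3(-540A^3+60B^2C)=(z_1z_2)^3\bigl(6A^3+8(A^3+t)\bigr)=(z_1z_2)^3H(t). \]
Since $-(q-1)^{-3}\equiv1$, formula \eqref{Trace} gives
\[ \sigma_b(a_v)\equiv\sum_z\ \sum_{(t,u,r,s)\in Y_z(\F_q)}z_0^n\,(z_1/z_2)^{3mb}\,(z_1z_2)^{3m}H(t)^m\pmod v. \]

Suppose first that $b\equiv1\pmod4$. Then $i\equiv5$ and $e\equiv-1\pmod v$, and the summand is $z_0^nz_1^{6m}H(t)^m$. For fixed $t\in\F_q^\times$, the sum splits into three factors:
\[ \sum_{z_0u^N=t}z_0^n=-t^n,\qquad \sum_{z_1r^4=t-e}z_1^{6m}=-(t-e)^{6m},\qquad \sum_{z_2s^4=t-\bar e}1=-1. \]
Indeed, each sum has $q-1$ terms. The terms of each sum are all equal, except for the second sum when $t=e$. In that case it is $\sum_{z_1\in\F_q^\times}z_1^{(q-1)/2}=0$, as asserted. We conclude that
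\begin{equation}\label{Sum}
\sigma_b(a_v)\equiv-\sum_{t\in\F_q^\times}t^nP(t)^m\pmod v.
\end{equation}
If $b\equiv3\pmod4$, then $\bar e\equiv-1\pmod v$ and the summand is $z_0^nz_2^{6m}H(t)^m$. The same calculation gives \eqref{Sum} again.

The polynomial $P(t)^m=\prod_{j=0}^{f-1}P(t^{13^j})$ has degree $q-1$, and $0<n<q-1$. So the right hand side of \eqref{Sum} is the coefficient of $t^{q-1-n}$ in $P(t)^m$. We have $q-1-n=\sum_j(12-n_j)13^j$ and $\deg P=12$. By the uniqueness of base $13$ expansions, this coefficient is $\prod_jw_{n_j}$.
\end{proof}

\subsection{Ordinary places}

The next lemma says that the projective representation detects ordinarity, even after restriction to an open subgroup.

\begin{lem}\label{Ordinary}
Let $v,\p$ be primes of $K$ above $13$, and let $b\in(\Z/N)^\times$ and $d\geq1$. Then
\[ \ord_\p J\bigl(\rho_N^{(b)}(\Frob_v^d)\bigr)\geq-2fd, \]
with equality if and only if $\sigma_b(a_v)\not\equiv0\pmod\p$.
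\end{lem}

\begin{proof}
By \eqref{Det}, the determinant of $\Frob_v^d$ has valuation $2fd$. The characteristic polynomial of $\Frob_v$ is $\p$-integral and reduces to $T(T-\sigma_b(a_v))$. Hence the trace of $\Frob_v^d$ is $\p$-integral and congruent to $\sigma_b(a_v)^d$.
\end{proof}

\section{Proofs of Theorem \ref{Motives} and Theorem \ref{Main}}\label{Proofs}

\subsection{The case $N=13^f-1$}\label{First}

The order of $13$ modulo $N$ is $f$. Thus $q-1=N$, and $n=b$ in Proposition \ref{Digits}. Choose a prime $\p$ of $K$ above $13$ with $i\equiv5\pmod\p$.

Proposition \ref{Digits} with $v=\p$ and $b=1$ gives
\begin{equation}\label{Unit}
a_\p\equiv w_1w_0^{f-1}\not\equiv0\pmod\p.
\end{equation}
Next, take $v=\bar\p$ and $b=N-1$. Then $\sigma_b$ is complex conjugation, and $\sigma_b(i)\equiv5\pmod{\bar\p}$. The lowest digit of $b=13^f-2$ is $11$. Hence $\sigma_b(a_{\bar\p})\equiv0\pmod{\bar\p}$, that is,
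\[ a_{\bar\p}\equiv0\pmod\p. \]
The element $c\Frob_\p c^{-1}$ is a Frobenius element at $\bar\p$. By Lemma \ref{Ordinary}, for every $d\geq1$ we have
\[ \ord_\p J(\rho_N(\Frob_\p^d))=-2fd<\ord_\p J(\rho_N^c(\Frob_\p^d)). \]
Every open subgroup of $G_K$ contains a positive power of $\Frob_\p$. Therefore $\rho_N$ is genuine by Lemma \ref{Criterion}.

Now let $b\in\Gamma_N$, with $0<b<N$ and $b\equiv1\pmod4$. By Lemma \ref{Gamma}, the functions $J\circ\rho_N^{(b)}$ and $J\circ\rho_N$ agree at a positive power of $\Frob_\p$. Lemma \ref{Ordinary} and \eqref{Unit} then show that $\sigma_b(a_\p)\not\equiv0\pmod\p$. By Proposition \ref{Digits}, none of the $f$ digits of $b$ is $11$. There are at most $12^f$ such $b$. Since the condition $b\equiv1\pmod4$ defines a subgroup of index at most two in $\Gamma_N$, we get $|\Gamma_N|\leq2\cdot12^f$. This proves Theorem \ref{Motives} (1).

\subsection{The case $N=12\cdot25^k$}

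Put $K_\infty=\Q(\mu_{12},\mu_{5^\infty})$, $\mathcal O=\Z_5[\mu_{12}]\subset\Qb_5$, and $\Lambda=\mathcal O[[T]]$.

\begin{lem}\label{Family}
There are a representation $\boldsymbol\rho\colon G_{K_\infty}\to\GL_2(\Lambda)$ and primitive $25^k$-th roots of unity $\zeta_k$, for $k\geq0$, with the following property. Let $N=12\cdot25^k$, and let $b\equiv1\pmod{12}$ be prime to $5$. Then the specialization of $\boldsymbol\rho$ at $T=\zeta_k^b-1$ is isomorphic to $\rho_N^{(b)}|_{G_{K_\infty}}$.
\end{lem}

\begin{proof}
For $N=12$, the order of $G$ is prime to $5$. The sheaf $\mathcal F^0=(\nu_*R^1h_*\mathcal O)_\theta$ on $\Gm$, formed with $N=12$, is therefore a direct summand of $\nu_*R^1h_*\mathcal O$, and has free stalks.

Over $K_\infty$, the tower of covers of $\Gm$ given by the $5$-power roots of $t$ has group $\Z_5(1)$. Sending a generator to $1+T$ defines a lisse $\Lambda$-sheaf $\mathcal K$ of rank one. The complex
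\[ R\Gamma_c\bigl((\Gm)_{\Qb},\,\mathcal F^0\otimes_{\mathcal O}\mathcal K\bigr), \]
defined as a limit over the finite quotients of $\Lambda$, is perfect. It carries an action of $G_{K_\infty}$, and its formation commutes with change of coefficients.

Modulo the maximal ideal of $\Lambda$, it has no cohomology in degree $0$, as in the proof of Proposition \ref{Hodge}. It has none in degree $2$, because the eigenvalues of the local monodromy at $0$ are primitive twelfth roots of unity, which are not $1$ in characteristic $5$. So the complex is a free $\Lambda$-module placed in degree one. Its rank is two, by specializing to $T=0$. This defines $\boldsymbol\rho$.

Put $M=25^k$ and $N=12M$. The curve $Y^\circ$ for $N$ is the fiber product over $\Gm$ of the curve $Y^\circ$ for $12$ and the cover given by $t^{1/M}$. On the groups, this corresponds to the isomorphism $\mu_N\cong\mu_{12}\times\mu_M$, $\gamma\mapsto(\gamma^M,\gamma^{12})$. Since $M\equiv b\equiv1\pmod{12}$, the character $\theta^b$ for $N$ is the product of the character $\theta$ for $12$ and the $b$-th power of a fixed faithful character of $\mu_M$. The corresponding sheaf on $\Gm$ is thus the specialization of $\mathcal F^0\otimes\mathcal K$ at $T=\zeta_k^b-1$, for a primitive $M$-th root of unity $\zeta_k$ independent of $b$. The lemma follows from Proposition \ref{Hodge}.
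\end{proof}

We first prove that $\rho_N$ is genuine for large $k$. The representation $\rho_{12}$ is genuine by Section \ref{First} with $f=1$. The group $G_{K_\infty}$ contains the commutator subgroup of $G_{\Q(\mu_{12})}$, and $\PGL_2\times\PGL_2$ is perfect. By Lemma \ref{Goursat}, the image of $G_{K_\infty}$ under $(\PP\rho_{12},\PP\rho_{12}^c)$ is therefore still Zariski dense.

Hence $\Sym^6\boldsymbol\rho\otimes\Sym^6\boldsymbol\rho^c$ is absolutely irreducible at $T=0$. By Burnside's theorem, there are $49^2$ elements of $G_{K_\infty}$ whose images at $T=0$ form a basis of the algebra of $49\times49$ matrices. The determinant formed from their images over $\Lambda$ is a non-zero element of $\Lambda$. By the Weierstrass preparation theorem, it vanishes at $\zeta_k-1$ for only finitely many $k$. For all other $k$, the representation $\Sym^6\rho_N\otimes\Sym^6\rho_N^c$ is irreducible, and $\rho_N$ is genuine by Lemma \ref{Goursat}.

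Next, suppose that there is an integer $D$ such that $[\Q(\PP\rho_N):\Q]\leq D$ for infinitely many $k$. We may assume that $\rho_N$ is genuine for these $k$. The integer $b_0=61^{D!}$ is congruent to $1$ modulo $60$, and it lies in $\Gamma_N$ for all these $k$. By Lemma \ref{Gamma}, we have $J\circ\rho_N^{(b_0)}=J\circ\rho_N$ on an open normal subgroup of $G_K$. By Lemma \ref{Rigid}, the equality holds on all of $G_K$.

For $\sigma\in G_{K_\infty}$, put $J_\sigma(T)=J(\boldsymbol\rho(\sigma))\in\Lambda$. We have shown that $J_\sigma(\zeta_k^{b_0}-1)=J_\sigma(\zeta_k-1)$ for infinitely many $k$. Hence
\[ J_\sigma\bigl((1+T)^{b_0}-1\bigr)=J_\sigma(T). \]
If $J_\sigma(T)-J_\sigma(0)$ had a lowest non-zero term, of degree $d\geq1$, we would get $b_0^d=1$. So $J_\sigma$ is constant for every $\sigma\in G_{K_\infty}$.

We now take $N=7500=12\cdot25^2$ and $b=6349=12\cdot529+1$. The constancy of $J_\sigma$ gives $J\circ\rho_N^{(b)}=J\circ\rho_{12}$ on $G_{K_\infty}$. By Lemma \ref{Rigid}, this equality holds on $G_K$, where $K=\Q(\mu_N)$.

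Let $\p$ be a prime of $K$ above $13$ with $i\equiv5\pmod\p$, and let $f$ be its residue degree. The prime of $\Q(\mu_{12})$ below $\p$ has residue degree one. Applying \eqref{Unit} and Lemma \ref{Ordinary} to $\rho_{12}$ and the $f$-th power of the Frobenius element at that prime, we obtain
\[ \ord_\p J(\rho_{12}(\Frob_\p))=-2f. \]
On the other hand, $11/13<b/N<12/13$. The base $13$ expansion of $b/N$ is purely periodic, and its period consists of the $f$ digits of $b(q-1)/N$. So the highest of these digits is $11$. Proposition \ref{Digits} and Lemma \ref{Ordinary} give
\[ \ord_\p J(\rho_N^{(b)}(\Frob_\p))>-2f. \]
This contradiction proves Theorem \ref{Motives} (2).

\begin{rem}
The family $\boldsymbol\rho$ has infinitely many genuine specializations of geometric origin. This does not conflict with the rigidity predicted in \cite{CM}, which concerns deformations over a fixed number field. Our family is defined only over $K_\infty$.
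\end{rem}

\subsection{Passage to automorphic representations}

Let $N=12\cdot25^k$ be such that $\rho_N$ is genuine. For a prime $\lambda$ of $K$, put $V_\lambda=H^2(X_{\Qb},\overline K_\lambda)_\theta$. By Section \ref{Construction}, these representations satisfy conditions (1) and (2) of Theorem \ref{PA} with $m=2$.

They also satisfy condition (3). Indeed, if some $V_\lambda$ were reducible on an open subgroup, its semisimplification there would be given by two algebraic Hecke characters. By compatibility, the same would be true of $\rho_N$, whose projective image is Zariski dense.

Theorem \ref{PA} now gives a CM field $F\supset K$ and a cuspidal representation $\pi$ of $\GL_2(\A_F)$ of parallel weight three, whose Galois representations are the $V_\lambda|_{G_F}$. In particular, $r_\pi\cong\rho_N|_{G_F}$. Thus $\pi$ is genuine, and $\Q(\PP r_\pi)=\Q(\PP\rho_N)$.

For local-global compatibility, we combine Varma's theorem with the purity of the motive. This is the argument of Ito--Koshikawa--Mieda \cite[Section 5.3]{IKM}, which builds on Taylor--Yoshida \cite{TY}. Let $w$ be a finite place of $F$ whose residue characteristic differs from that of $\lambda$. We have to compare the Frobenius semisimple Weil--Deligne representation of $V_\lambda$ at $w$ with $\mathrm{rec}_{F_w}(\pi_w\otimes\lvert\det\rvert^{-1/2})$.

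By \cite[Theorem $1^{ss}$]{Varma}, the underlying representations of the Weil group are isomorphic. Both monodromy operators vanish unless this representation has the form $\chi\oplus\chi\lvert\cdot\rvert$. Suppose that it has this form. Since $\pi_w$ is generic, it is a twist of the Steinberg representation, so its monodromy operator is non-zero. The two Frobenius eigenvalues on $V_\lambda$ have different weights. The weight-monodromy conjecture holds for surfaces \cite[Lemma 3.9]{Saito}, so the monodromy operator on $V_\lambda$ is also non-zero. Hence the two Weil--Deligne representations are isomorphic in all cases.

Finally, $\rho_N$ is unramified at the places not dividing $30$, by Proposition \ref{Compatible}. By the compatibility just proved, so is $\pi$. Letting $k$ run through all sufficiently large integers and using Theorem \ref{Motives} (2), we obtain Theorem \ref{Main}. \qed

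\begin{thebibliography}{99}

\bibitem{ACC} P.~Allen, F.~Calegari, A.~Caraiani, T.~Gee, D.~Helm, B.~Le Hung, J.~Newton, P.~Scholze, R.~Taylor, J.~Thorne, \emph{Potential automorphy over CM fields}, Ann. of Math. \textbf{197} (2023).

\bibitem{BCGNT} G.~Boxer, F.~Calegari, T.~Gee, J.~Newton, J.~Thorne, \emph{The Ramanujan and Sato--Tate conjectures for Bianchi modular forms}, Forum Math. Pi \textbf{13} (2025), e10.

\bibitem{CM} F.~Calegari, B.~Mazur, \emph{Nearly ordinary Galois deformations over arbitrary number fields}, J. Inst. Math. Jussieu \textbf{8} (2009).

\bibitem{DL} P.~Deligne, G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976).

\bibitem{FGT} T.~Finis, F.~Grunewald, P.~Tirao, \emph{The cohomology of lattices in $\mathrm{SL}(2,\C)$}, Experiment. Math. \textbf{19} (2010).

\bibitem{vGT} B.~van Geemen, J.~Top, \emph{Selfdual and non-selfdual 3-dimensional Galois representations}, Compositio Math. \textbf{97} (1995).

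\bibitem{HLTT} M.~Harris, K.-W.~Lan, R.~Taylor, J.~Thorne, \emph{On the rigid cohomology of certain Shimura varieties}, Res. Math. Sci. \textbf{3} (2016).

\bibitem{Ihara} Y.~Ihara, \emph{Profinite braid groups, Galois representations and complex multiplications}, Ann. of Math. \textbf{123} (1986).

\bibitem{IKM} T.~Ito, T.~Koshikawa, Y.~Mieda, \emph{Galois representations associated with a non-selfdual automorphic representation of $\GL(3)$}, arXiv preprint, 2018.

\bibitem{Katz} N.~Katz, \emph{Sommes exponentielles}, Ast\'erisque \textbf{79} (1980).

\bibitem{LLL} W.-C.~W.~Li, T.~Liu, L.~Long, \emph{Potentially $\GL_2$-type Galois representations associated to noncongruence modular forms}, arXiv:1609.06414.

\bibitem{RS} A.~Rahm, M.~H.~\c{S}eng\"un, \emph{On level one cuspidal Bianchi modular forms}, LMS J. Comput. Math. \textbf{16} (2013).

\bibitem{RT} A.~Rahm, P.~Tsaknias, \emph{Genuine Bianchi modular forms of higher level, at varying weight and discriminant}, arXiv:1703.07663.

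\bibitem{Saito} T.~Saito, \emph{Weight spectral sequences and independence of $\ell$}, J. Inst. Math. Jussieu \textbf{2} (2003).

\bibitem{Scholze} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015).

\bibitem{Serre} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{Silverman} J.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem{SB} J.~Stienstra, F.~Beukers, \emph{On the Picard--Fuchs equation and the formal Brauer group of certain elliptic K3-surfaces}, Math. Ann. \textbf{271} (1985).

\bibitem{TY} R.~Taylor, T.~Yoshida, \emph{Compatibility of local and global Langlands correspondences}, J. Amer. Math. Soc. \textbf{20} (2007).

\bibitem{Varma} I.~Varma, \emph{Local-global compatibility for regular algebraic cuspidal automorphic representations when $\ell\neq p$}, arXiv:1411.2520.

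\end{thebibliography}

\end{document}
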